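\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
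\newcommand{\ep}{\varepsilon}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dQ}{\operatorname{dist}_{\mathrm{Q}}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Lmax}{L_{t,q}^{\max}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The continuity of quantum $SU(2)$]{A short proof of the quantum Gromov-Hausdorff continuity of quantum $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaad and Kyed proved that a two parameter family of Dirac operators makes quantum $SU(2)$ a continuous family of compact quantum metric spaces. We give a short proof of their theorem, for both the minimal and the maximal seminorm and for all values of the parameters. It rests on one integration by parts against the Haar state, which yields a polynomial approximation estimate with constants independent of the parameters. No result about the Podle\'s sphere is needed.
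\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel's compact quantum metric spaces \cite{Rie98,Rie04} give a precise meaning to the statement that a non-commutative space is close to a classical one. A basic test case is Woronowicz' quantum $SU(2)$ \cite{Wor87}, which ought to approach the $3$-sphere as the deformation parameter $q$ tends to $1$. Kaad and Kyed confirmed this in \cite{KK25}. For $t,q\in(0,1]$ they use twisted commutators with a horizontal and a vertical Dirac operator to define a seminorm $\Lmax$ on an algebra $\Lip_t(SU_q(2))$ of Lipschitz elements. Its restriction to the coordinate algebra is denoted by $L_{t,q}$; the definitions are recalled in Section \ref{s:dirac}. The purpose of this paper is to give a new proof of their main results \cite[Theorems B, D and G]{KK25}:

\begin{theoremletter}[Kaad-Kyed; see Theorems \ref{t:cqms} and \ref{t:cont}]\label{t:A}
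The following hold:
\begin{enumerate}
\item For all $t,q\in(0,1]$, both $(C(SU_q(2)),\Lmax)$ and $(C(SU_q(2)),L_{t,q})$ are compact quantum metric spaces.
\item These two spaces have the same Monge-Kantorovi\v{c} metric, and their quantum Gromov-Hausdorff distance is zero.
\item Both families are continuous in $(t,q)\in(0,1]\times(0,1]$ for the quantum Gromov-Hausdorff distance.
\end{enumerate}
\end{theoremletter}

The proof in \cite{KK25} starts from the Podle\'s sphere, whose quantum metric structure and continuity are the subject of \cite{AK18,GKK21,AKK22a,AKK22b}. The metric is lifted from there to finitely generated projective modules and then, by Schur multipliers, to $SU_q(2)$. Continuity is obtained from a Berezin transform whose effect on $\Lmax$ is controlled by a first order condition, an extension to the von Neumann algebra, a conjugation by the fundamental unitary, and further error estimates when $t\neq q$. Kaad \cite{Kaa24} has since generalised part (1) to quantum circle bundles, again with the metric on the base as an input. We know of no other proof of part (3).

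None of these ingredients is used here. They are replaced by the following estimate, in which $h$ is the Haar state and $F_n$ is the space of polynomials of degree at most $n$ in the generators.

\begin{theoremletter}[see Section \ref{ss:jackson}]\label{t:B}
For all $t,q\in(0,1]$, $M\in\nn$ and $x\in\Lip_t(SU_q(2))$ it holds that
\[
\inf_{y\in F_{3M^3}}\|x-y\|\leq \frac{9}{\sqrt M}\,\Lmax(x)
\qquad\text{and}\qquad
\|x-h(x)1\|\leq \frac{6}{\sqrt t}\,\Lmax(x).
\]
\end{theoremletter}

The argument has two main points. The first is that the counit is the limit of an explicit sequence of functionals whose successive differences are, exactly, vector functionals applied to one derivative (Lemma \ref{l:parts}). The norms of these vector functionals are dominated by a telescoping series, uniformly in $q$, and Theorem \ref{t:B} follows.

The second point is to slice the coproduct on its \emph{left} leg when forming the Berezin transform, whereas \cite{KK25} slices on the right. This transform is a contraction for $\Lmax$ for all $t$ and $q$. A priori it only tends to the identity pointwise, but Theorem \ref{t:B} makes the convergence uniform on the Lipschitz unit balls.

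Several ideas are borrowed. The functionals $x\mapsto h((a^*)^sxa^r)$ come from \cite{AKK22a} and \cite[Section 6.2]{KK25}, and adding up distances between successive states has a precedent in the analysis of the quantised interval in \cite{AK18,GKK21}. Slicing with vector states of polynomials is a technique of Li \cite[Section 8]{Li09}, developed by Rieffel in \cite{Rie23}; in those papers a Lip-norm on the quantum group is given in advance. Lemmas \ref{l:weak}, \ref{l:contract} and \ref{l:vertical} are versions of statements in Sections 6.3, 4.6 and 5.4--5.5 of \cite{KK25}, and are proved here directly. The final reduction to finite dimensions is the method Rieffel used for quantum tori in \cite{Rie04}, and is also followed in \cite{KK25}. The only results we quote without proof are two general theorems of Rieffel and textbook facts about $SU_q(2)$.

Sections \ref{s:cqms}--\ref{s:dirac} contain background and definitions, and Section \ref{s:berezin} treats the Berezin transform. Theorem \ref{t:B} and the first two parts of Theorem \ref{t:A} are proved in Section \ref{s:metrics}, and continuity in Section \ref{s:cont}.

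\subsection{Notation and conventions}
Inner products are linear in the second variable. We write $\ot$ for algebraic tensor products and $\hot$ for tensor products of Hilbert spaces. The counit is $\epsilon$, while $\ep$ is a positive number. The two kinds of $q$-numbers are
\[
\inn{n}:=1+q^2+\cdots+q^{2(n-1)}
\qquad\text{and}\qquad
[r]_t:=\frac{t^r-t^{-r}}{t-t^{-1}},
\]
with $[r]_1:=r$.

\section{Compact quantum metric spaces}\label{s:cqms}

Let $A$ be a unital $C^*$-algebra. Let $L\colon A\to[0,\infty]$ be a $*$-invariant seminorm such that $L(1)=0$ and $\Dom(L):=\{x\mid L(x)<\infty\}$ is dense. The pair $(A,L)$ is a \emph{compact quantum metric space}, and $L$ is a \emph{Lip-norm}, if the \emph{Monge-Kantorovi\v{c} metric}
\[
d_L(\mu,\mu'):=\sup\{|\mu(x)-\mu'(x)|\mid L(x)\leq1\}
\]
metrises the weak$^*$ topology on the state space. The same definition, and the following criterion, apply to order unit spaces.

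\begin{theorem}[{Rieffel, \cite[Theorem 1.8]{Rie98}}]\label{t:criterion}
The seminorm $L$ is a Lip-norm if and only if the image of $\{x\mid L(x)\leq1\}$ in $A/\cc1$ is totally bounded.
\end{theorem}

The \emph{quantum Gromov-Hausdorff distance} $\dQ$ between order unit spaces $V_1,V_2$ with Lip-norms is the infimum of the Hausdorff distances between their state spaces, taken over all Lip-norms on $V_1\oplus V_2$ having the given ones as quotient seminorms. It is symmetric and satisfies the triangle inequality \cite[Section 4]{Rie04}. When computing distances, $(A,L)$ stands for $(\Dom(L)_{\sa},L)$. Likewise, if $Y\subseteq\Dom(L)$ is a unital $*$-invariant subspace, then $(Y,L)$ stands for $(Y_{\sa},L)$.

\begin{lemma}[{cf.\ \cite[Proposition 8.5]{Rie04}}]\label{l:subspace}
Let $L$ be a Lip-norm on $A$, let $Y$ be as above and let $\ep>0$. Suppose that for each $x\in\Dom(L)_{\sa}$ there is a $y\in Y_{\sa}$ with $L(y)\leq L(x)$ and $\|x-y\|\leq\ep L(x)$. Then $\dQ((A,L);(Y,L))\leq\ep$.
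\end{lemma}
\begin{proof}
The seminorm $\max\{L(x),L(y),\ep^{-1}\|x-y\|\}$ on $\Dom(L)_{\sa}\oplus Y_{\sa}$ is a Lip-norm by Theorem \ref{t:criterion}, and the hypothesis shows that it has the required quotient seminorms. In the associated metric every state on $A$ is within $\ep$ of its restriction to $Y$, and every state on $Y$ is such a restriction.
\end{proof}

\begin{theorem}[{Rieffel, \cite[Theorem 11.2]{Rie04}}]\label{t:field}
Let $V$ be a finite dimensional real vector space, let $e\in V$ and let $\Theta$ be a compact metric space. For each $\theta\in\Theta$, let $\|\cdot\|_\theta$ be an order unit norm on $(V,e)$ and let $L_\theta$ be a seminorm with kernel $\rr e$. If $\theta\mapsto\|v\|_\theta$ and $\theta\mapsto L_\theta(v)$ are continuous for every $v\in V$, then $\theta\mapsto(V,\|\cdot\|_\theta,L_\theta)$ is continuous for $\dQ$.
\end{theorem}

\section{Preliminaries on quantum $SU(2)$}\label{s:prelim}

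We use the conventions of \cite{KK25}. The facts recalled without proof can be found in \cite[Chapter 4]{KS97} and \cite[Section 6.2]{Tim08}. For $q\in(0,1]$, the $C^*$-algebra $C(SU_q(2))$ is universal for the relations
\[
ba=qab,\quad b^*a=qab^*,\quad bb^*=b^*b,\quad a^*a+q^2bb^*=1=aa^*+bb^*.
\]
The elements $a$ and $b$ generate a dense Hopf $*$-algebra $\OO_q=\OO(SU_q(2))$. Its coproduct and counit are given by
\[
\Delta(a)=a\ot a-qb^*\ot b,\quad \Delta(b)=a^*\ot b+b\ot a,\quad \epsilon(a)=1,\quad\epsilon(b)=0,
\]
and both extend to $*$-homomorphisms on $C(SU_q(2))$. The monomials
\begin{equation}\label{eq:basis}
a^jb^k(b^*)^l\quad(j,k,l\geq0)\qquad\text{and}\qquad b^k(b^*)^l(a^*)^j\quad(j\geq1,\ k,l\geq0)
\end{equation}
form a basis of $\OO_q$. Let $F_n$ be the span of the words of length at most $n$ in $a,a^*,b,b^*$. It has as a basis the monomials \eqref{eq:basis} with $j+k+l\leq n$. It is also spanned by the matrix coefficients of the irreducible corepresentations $u^0,\ldots,u^n$, where $u^p$ has dimension $p+1$.

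\subsection{The Haar state}
The Haar state $h$ satisfies $(h\ot1)\Delta(x)=h(x)1=(1\ot h)\Delta(x)$, and it is faithful on $C(SU_q(2))$; see \cite{BMT01}. Its value on $b^k(b^*)^k$ is $1/\inn{k+1}$, and it vanishes on the other monomials \eqref{eq:basis}. Moreover,
\begin{equation}\label{eq:modular}
h(xy)=h(\nu(y)x)\qquad\text{for }x\in C(SU_q(2)),\ y\in\OO_q,
\end{equation}
where $\nu$ is the automorphism of $\OO_q$ which fixes $b$ and $b^*$ and has $\nu(a)=q^{-2}a$ and $\nu(a^*)=q^2a^*$. We represent $C(SU_q(2))$ on the GNS space $H$ of $h$, with inner product $\inn{x,y}=h(x^*y)$ and norm $\|\cdot\|_2$. Matrix coefficients of distinct $u^p$ are orthogonal in $H$.

\begin{lemma}\label{l:range}
Let $y\in F_i$ and $z\in F_j$, and put $\phi(x):=h(yxz)$. Then $(\phi\ot1)\Delta$ and $(1\ot\phi)\Delta$ map $C(SU_q(2))$ into $F_{i+j}$.
\end{lemma}
\begin{proof}
By \eqref{eq:modular}, $\phi(x)=\inn{(\nu(z)y)^*,x}$, and $(\nu(z)y)^*\in F_{i+j}$. Hence $\phi$ vanishes on the matrix coefficients of $u^p$ for $p>i+j$. The two bounded maps therefore annihilate these matrix coefficients, and they preserve $F_{i+j}$.
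\end{proof}

\subsection{The circle action and the twisted derivations}
The circle acts on $C(SU_q(2))$ by $\sigma_L(z,a)=za$ and $\sigma_L(z,b)=zb$, and this action preserves $h$. It gives a grading $\OO_q=\bigoplus_{m\in\zz}\Aa^m$, where $\sigma_L(z,\cdot)$ acts as $z^m$ on $\Aa^m$, and we have $\Delta(\Aa^m)\subseteq\OO_q\ot\Aa^m$. The component of $x\in\OO_q$ in $\Aa^m$ is denoted by $x_m$. Averaging over the circle shows that $\|x_m\|\leq\|x\|$. For $s>0$ and $t\in(0,1]$ we put
\[
\sigma_s(x):=\sum_m s^{m/2}x_m\qquad\text{and}\qquad\pa^3_t(x):=\sum_m[m/2]_t\,x_m .
\]

The generators $e,f$ of the quantum enveloping algebra are linear functionals on $\OO_q$, and give the maps $\pa^1:=q^{1/2}(1\ot e)\Delta$ and $\pa^2:=q^{-1/2}(1\ot f)\Delta$. These are determined by the twisted Leibniz rule
\begin{equation}\label{eq:leibniz}
\pa^i(xy)=\pa^i(x)\sigma_q(y)+\sigma_{1/q}(x)\pa^i(y),\qquad i=1,2,
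\end{equation}
together with $\pa^1(x^*)=-\pa^2(x)^*$ and
\[
\pa^2(a)=\pa^2(b)=0,\qquad\pa^2(a^*)=-q^{1/2}b,\qquad\pa^2(b^*)=q^{-1/2}a .
\]
In particular $\pa^2(\Aa^m)\subseteq\Aa^{m+2}$. Each $d\in\{\pa^1,\pa^2,\pa^3_t\}$ preserves every $F_n$ and satisfies
\begin{equation}\label{eq:equiv}
\Delta\circ d=(1\ot d)\circ\Delta\qquad\text{and}\qquad h\circ d=0 .
\end{equation}

\subsection{Dependence on the parameters}\label{ss:field}
Use the basis \eqref{eq:basis} to identify all the $\OO_q$ with one vector space, and write $\|\cdot\|_q$ for the $C^*$-norm at $q$. The subspaces $F_n$ and the involution are then independent of $q$. Rewriting a word in the basis only introduces Laurent polynomials in $q$. So the product, the coproduct, the Haar state and the maps $\pa^1,\pa^2,\pa^3_t$ all have coefficients which are continuous in $(t,q)$. The next fact is due to Blanchard \cite{Bla96}; we include the standard argument.

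\begin{lemma}\label{l:norm}
For $d,n\in\nn$, the function $(q,x)\mapsto\|x\|_q$ is continuous on $(0,1]\times\mathbb M_d(F_n)$.
\end{lemma}
\begin{proof}
The monomials have norm at most one for every $q$, so we may fix $x$. Since $\mathrm{tr}\ot h$ is a faithful state, $\|x\|_q=\sup_k\big((\mathrm{tr}\ot h)((x^*x)^k)\big)^{1/2k}$. This is a supremum of continuous functions of $q$, hence lower semicontinuous. If $q_j\to q$, then the sequences of generators satisfy the relations of $C(SU_q(2))$ in the quotient $\prod_jC(SU_{q_j}(2))/\bigoplus_jC(SU_{q_j}(2))$. The resulting $*$-homomorphism is completely contractive, which gives $\limsup_j\|x\|_{q_j}\leq\|x\|_q$.
\end{proof}

\section{The Dirac operators and their seminorms}\label{s:dirac}

Fix $t,q\in(0,1]$, and let $C(SU_q(2))$ act diagonally on $H^{\oplus2}$. Put $\lambda(j):=t^{-j/2}[j/2]_t$. The horizontal and vertical Dirac operators of \cite[Section 4.1]{KK25} are given on $\OO_q^{\oplus2}$ by
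\[
\DD^H_q\begin{pmatrix}y\\z\end{pmatrix}:=-\begin{pmatrix}\pa^2\sigma_{1/q}(z)\\ \pa^1\sigma_{1/q}(y)\end{pmatrix},
\qquad
\DD^V_t\begin{pmatrix}y\\z\end{pmatrix}:=\sum_n\begin{pmatrix}\lambda(n-1)y_n\\-\lambda(n+1)z_n\end{pmatrix}.
\]
The second is clearly symmetric. So is the first, as one sees by expanding the identity $h\big(\pa^1(\sigma_{1/q}(y)^*\sigma_{1/q}(z))\big)=0$ with \eqref{eq:leibniz}. Both preserve the finite dimensional spaces $F_n^{\oplus2}$, so their closures $D^H_q$ and $D^V_t$ are selfadjoint.

Let $s\in(0,1]$. Call $x\in C(SU_q(2))$ \emph{$s$-analytic} if $r\mapsto\sigma_L(e^{ir},x)$ extends to a continuous function on the strip $|\operatorname{Im}r|\leq-\log(s)/2$ which is analytic in the interior. In that case $\sigma_{s^{\pm1}}(x)$ denotes the value at $r=\mp i\log(s)/2$. On $\OO_q$ this agrees with the earlier notation.

\begin{dfn}[{\cite[Section 4.3]{KK25}}]
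An element $x\in C(SU_q(2))$ belongs to $\Lip_t(SU_q(2))$ if the following holds for both $(D,s)=(D^H_q,q)$ and $(D,s)=(D^V_t,t)$: the element $x$ is $s$-analytic, $\sigma_s(x)$ preserves $\Dom(D)$, and
\begin{equation}\label{eq:commutator}
D\sigma_s(x)-\sigma_{1/s}(x)D
\end{equation}
extends to a bounded operator. The sum of these two bounded operators is denoted by $\pa_{t,q}(x)$. We put $\Lmax(x):=\|\pa_{t,q}(x)\|$ on $\Lip_t(SU_q(2))$ and $\Lmax(x):=\infty$ elsewhere. The seminorm $L_{t,q}$ equals $\Lmax$ on $\OO_q$ and is infinite elsewhere.
\end{dfn}

We have $\sigma_s(x^*)=\sigma_{1/s}(x)^*$, so taking adjoints in \eqref{eq:commutator} shows that $\Lmax$ is $*$-invariant. For $x\in\Aa^m$, the two twisted commutators are computed on the core $\OO_q^{\oplus2}$ by the identities
\begin{align*}
\pa^i\sigma_{1/q}(\sigma_q(x)y)-\sigma_{1/q}(x)\,\pa^i\sigma_{1/q}(y)&=\pa^i(x)y,\\
t^{m/2}\lambda(j+m)-t^{-m/2}\lambda(j)&=[m/2]_t,
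\end{align*}
the first of which is \eqref{eq:leibniz}. Hence $\OO_q\subseteq\Lip_t(SU_q(2))$, and
\begin{equation}\label{eq:matrix}
\pa_{t,q}(x)=\begin{pmatrix}\pa^3_t(x)&-\pa^2(x)\\-\pa^1(x)&-\pa^3_t(x)\end{pmatrix}\qquad\text{for }x\in\OO_q .
\end{equation}

The following observation is all that we need to know about general Lipschitz elements.

\begin{lemma}\label{l:weak}
For $\xi,\eta\in\OO_q^{\oplus2}$, the functional $x\mapsto\inn{\xi,\pa_{t,q}(x)\eta}$ on $\Lip_t(SU_q(2))$ is continuous for the $C^*$-norm.
\end{lemma}
\begin{proof}
Each twisted commutator contributes $\inn{D\xi,\sigma_s(x)\eta}-\inn{\xi,\sigma_{1/s}(x)D\eta}$, and $D$ preserves $\OO_q^{\oplus2}$. It is therefore enough to consider $x\mapsto\inn{y,\sigma_{s^{\pm1}}(x)z}$ with $y\in\Aa^m$ and $z\in\Aa^n$. Invariance of $h$ gives $\inn{y,\sigma_L(e^{ir},x)z}=e^{ir(m-n)}\inn{y,xz}$ for real $r$. By analytic continuation, $\inn{y,\sigma_{s^{\pm1}}(x)z}=s^{\pm(m-n)/2}\inn{y,xz}$, which is continuous in $x$.
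\end{proof}

\section{The left Berezin transform}\label{s:berezin}

For $w\in F_k$ with $\|w\|_2=1$, let $\chi_w$ be the state $x\mapsto\inn{w,xw}$ and define
\[
\beta_w:=(\chi_w\ot1)\Delta .
\]
This is a unital completely positive map on $C(SU_q(2))$, and its image lies in $F_{2k}$ by Lemma \ref{l:range}.

\begin{lemma}\label{l:contract}
It holds that $L_{t,q}(\beta_w(x))\leq\Lmax(x)$ for all $x\in\Lip_t(SU_q(2))$.
\end{lemma}
\begin{proof}
The multiplicative unitary $W$ on $H\hot H$ is given by $W(y\ot z)=\Delta(z)(y\ot1)$. It maps $\OO_q\ot\OO_q$ onto itself and satisfies $W(1\ot x)W^*=\Delta(x)$. Thus $V\xi:=W^*(w\ot\xi)$ defines an isometry with $V(\OO_q)\subseteq\OO_q\ot\OO_q$ and $V^*(1\ot x)V=\beta_w(x)$. Let $V$ act diagonally on $H^{\oplus2}$.

By \eqref{eq:equiv}, $\beta_w$ commutes with $\pa^1$, $\pa^2$ and $\pa^3_t$. For $x\in\OO_q$ and $\xi,\eta\in\OO_q^{\oplus2}$ we therefore get from \eqref{eq:matrix} that
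\[
\inn{\xi,\pa_{t,q}(\beta_w(x))\eta}=\inn{V\xi,(1\ot\pa_{t,q}(x))V\eta}.
\]
Both sides are norm continuous functions of $x\in\Lip_t(SU_q(2))$. For the left side this holds because $\beta_w$ is bounded with image in $F_{2k}$. For the right side it follows from Lemma \ref{l:weak}, as $V\xi$ and $V\eta$ are algebraic tensors. Since $\OO_q$ is dense, $\pa_{t,q}(\beta_w(x))=V^*(1\ot\pa_{t,q}(x))V$ for all $x\in\Lip_t(SU_q(2))$.
\end{proof}

\begin{lemma}\label{l:pointwise}
There are unit vectors $w_j\in\OO_q$ such that $\|\beta_{w_j}(x)-x\|\to0$ for every $x\in C(SU_q(2))$.
\end{lemma}
\begin{proof}
Since $\epsilon(a)=1$, the spectrum of $\operatorname{Re}(a)$ contains $1$. The representation on $H$ is faithful, so there are unit vectors $w_j\in\OO_q$ with $\operatorname{Re}\inn{w_j,aw_j}\to1$. As $\|a\|\leq1$, both $(a-1)w_j$ and $(a^*-1)w_j$ tend to zero, and hence $\|bw_j\|_2^2=\|b^*w_j\|_2^2=1-\|a^*w_j\|_2^2\to0$. The elements $x$ with $(x-\epsilon(x))w_j\to0$ form an algebra, so $\chi_{w_j}\to\epsilon$ pointwise on $\OO_q$. This proves the claim for $x\in\OO_q$. The general case follows because the $\beta_{w_j}$ are contractions.
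\end{proof}

Combining the two lemmas gives:

\begin{cor}\label{c:dense}
Every $x\in\Lip_t(SU_q(2))$ is a norm limit of elements $y\in\OO_q$ with $L_{t,q}(y)\leq\Lmax(x)$. These can be chosen selfadjoint if $x$ is.
\end{cor}

\section{The quantum metric structure}\label{s:metrics}

\subsection{The horizontal estimate}
Fix $m\in\nn_0$. For $r\in\nn_0$ we define functionals on $C(SU_q(2))$ by
\[
\psi^m_r(x):=\inn{r+m+1}\,\inn{a^{r+m},xa^r}
\qquad\text{and}\qquad
\omega^m_r(x):=q^{r+m/2}\,\inn{a^{r+m+1}b,xa^r}.
\]
The whole proof turns on the following identity.

\begin{lemma}\label{l:parts}
For $x\in\Aa^m$ it holds that $\psi^m_r(x)-\psi^m_{r+1}(x)=\omega^m_r(\pa^2(x))$.
\end{lemma}
\begin{proof}
Put $s:=r+m$ and $y:=b^*(a^*)^{s+1}\in\Aa^{-s-2}$. We have $\pa^2(a^r)=0$ and $xa^r\in\Aa^s$, so \eqref{eq:leibniz} and \eqref{eq:equiv} give
\begin{equation}\label{eq:parts}
0=h\big(\pa^2(yxa^r)\big)=q^{s/2}\,h\big(\pa^2(y)xa^r\big)+q^{1+(r+s)/2}\,h\big(y\,\pa^2(x)a^r\big).
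\end{equation}
The last term equals $q\,\omega^m_r(\pa^2(x))$. To compute the other one, note that $a^*b=qba^*$, which by induction yields $\pa^2((a^*)^p)=-q^{1-p/2}\inn{p}\,b(a^*)^{p-1}$. Using $b^*b=1-aa^*$ and $1+q^2\inn{s+1}=\inn{s+2}$, we find that
\begin{align*}
\pa^2(y)&=q^{-1-s/2}\,a(a^*)^{s+1}-q^{1-s/2}\inn{s+1}\,b^*b(a^*)^s\\
&=q^{1-s/2}\big(q^{-2}\inn{s+2}\,a(a^*)^{s+1}-\inn{s+1}(a^*)^s\big).
\end{align*}
By \eqref{eq:modular} we have $q^{-2}h(az)=h(za)$ for all $z$. The first term on the right of \eqref{eq:parts} thus equals $q\big(\psi^m_{r+1}(x)-\psi^m_r(x)\big)$.
\end{proof}

Taking $m=0$ and $x=1$ shows that $\psi^0_r(1)=\psi^0_0(1)=1$. Hence $\psi^0_r$ is a state and $\|a^r\|_2^2=1/\inn{r+1}$. From $q^2b^*b=1-a^*a$ and $ba^p=q^pa^pb$ we then get
\begin{equation}\label{eq:l2}
\|ba^p\|_2^2=\frac{\|a^p\|_2^2-\|a^{p+1}\|_2^2}{q^2}=\frac{q^{2p}}{\inn{p+1}\inn{p+2}},
\qquad
\|a^pb\|_2^2=\frac{1}{\inn{p+1}\inn{p+2}} .
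\end{equation}

\begin{prop}\label{p:horizontal}
Let $m,N\in\nn_0$ and $x\in\Aa^m$. Then $(1\ot\psi^m_N)\Delta(x)\in F_{2N+m}$ and
\[
\big\|x-(1\ot\psi^m_N)\Delta(x)\big\|\leq\frac{2}{\sqrt{N+1}}\,\|\pa^2(x)\| .
\]
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{l:range}. For the second, put
\[
c_r:=\frac{q^r}{\sqrt{\inn{r+1}}}=\big(1+q^{-2}+\cdots+q^{-2r}\big)^{-1/2}\leq\frac1{\sqrt{r+1}} .
\]
Then $c_{r+1}^2/c_r^2=1-1/\inn{r+2}$, so by \eqref{eq:l2}
\begin{equation}\label{eq:telescope}
\|\omega^m_r\|\leq q^r\|a^r\|_2\,\|a^{r+m+1}b\|_2\leq\frac{c_r}{\inn{r+2}}=\frac{c_r^2-c_{r+1}^2}{c_r}\leq2(c_r-c_{r+1}).
\end{equation}

We next check that $\psi^m_r\to\epsilon$ pointwise on $\Aa^m$. By \eqref{eq:l2}, $\psi^0_r(b^*b)\leq c_r^2\to0$. Every basis monomial in $\Aa^0$ other than $1$ begins or ends with $b$ or $b^*$, so the Cauchy-Schwarz inequality gives the claim for $m=0$. The general case follows from the formula
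\[
\psi^m_r(z)=\frac{\inn{r+m+1}}{\inn{r+1}}\,\psi^0_r\big((a^*)^mz\big),\qquad z\in\Aa^m,
\]
in which the fraction tends to $1$.

Now $\Delta(x)\in\OO_q\ot\Aa^m$, so $(1\ot\psi^m_r)\Delta(x)\to x$. Lemma \ref{l:parts} and \eqref{eq:equiv} therefore give
\[
(1\ot\psi^m_N)\Delta(x)-x=\sum_{r=N}^\infty(1\ot\omega^m_r)\Delta(\pa^2(x)).
\]
By \eqref{eq:telescope}, the right side has norm at most $2c_N\|\pa^2(x)\|$.
\end{proof}

\subsection{The vertical estimate}

\begin{lemma}\label{l:vertical}
For $x\in\OO_q$ and $M\in\nn$ it holds that
\[
\Big\|\sum_{|m|>M}x_m\Big\|\leq\frac{3}{\sqrt M}\,\|\pa^3_t(x)\|
\qquad\text{and}\qquad
\|x-x_0\|\leq\frac4{\sqrt t}\,\|\pa^3_t(x)\| .
\]
\end{lemma}
\begin{proof}
For a finite set $S\subseteq\zz\setminus\{0\}$ put $g(z):=\sum_{m\in S}z^{-m}/[m/2]_t$. Integrating against the Haar probability measure on the circle, we obtain
\[
\Big\|\sum_{m\in S}x_m\Big\|=\Big\|\int_{S^1}g(z)\,\sigma_L(z,\pa^3_t(x))\,dz\Big\|\leq\Big(\sum_{m\in S}[m/2]_t^{-2}\Big)^{1/2}\|\pa^3_t(x)\|,
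\]
because the $L^1$-norm of $g$ is at most its $L^2$-norm. Convexity of $\sinh$ on $[0,\infty)$ gives $[m/2]_t\geq m/2$ for $m\geq2$, so that $\sum_{|m|>M}[m/2]_t^{-2}\leq8/M$. Finally $[1/2]_t\geq\sqrt t/2$, so that $\sum_{m\neq0}[m/2]_t^{-2}\leq8/t+8\leq16/t$.
\end{proof}

\subsection{Approximation by polynomials}\label{ss:jackson}

\begin{proof}[Proof of Theorem \ref{t:B}]
By Corollary \ref{c:dense} we may assume that $x\in\OO_q$, and by scaling that $L_{t,q}(x)\leq1$. Then \eqref{eq:matrix} shows that $\|\pa^3_t(x)\|\leq1$ and $\|\pa^2(x_m)\|=\|(\pa^2(x))_{m+2}\|\leq1$ for all $m$.

Apply Proposition \ref{p:horizontal} with $N=M^3$. For $0\leq m\leq M$, it shows that $x_m$ lies within $2M^{-3/2}$ of $F_{3M^3}$. The same holds for $x_{-m}=((x^*)_m)^*$, since $L_{t,q}$ and $F_{3M^3}$ are $*$-invariant. By Lemma \ref{l:vertical}, the distance from $x$ to $F_{3M^3}$ is thus at most
\[
3M^{-1/2}+(2M+1)\cdot2M^{-3/2}\leq9M^{-1/2}.
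\]

Since $\psi^0_0=h$, the case $m=N=0$ of Proposition \ref{p:horizontal} reads $\|x_0-h(x_0)1\|\leq2$. As $h(x)=h(x_0)$, Lemma \ref{l:vertical} gives $\|x-h(x)1\|\leq4t^{-1/2}+2\leq6t^{-1/2}$.
\end{proof}

\begin{theorem}\label{t:cqms}
For all $t,q\in(0,1]$, both $\Lmax$ and $L_{t,q}$ are Lip-norms on $C(SU_q(2))$. They induce the same Monge-Kantorovi\v{c} metric, and the quantum Gromov-Hausdorff distance between the two spaces is zero.
\end{theorem}
\begin{proof}
By Theorem \ref{t:B}, the set $\{x\mid\Lmax(x)\leq1,\ h(x)=0\}$ is bounded and, for each $\ep>0$, lies within $\ep$ of a finite dimensional subspace. It is therefore totally bounded, and Theorem \ref{t:criterion} applies to both seminorms. By Corollary \ref{c:dense} their unit balls have the same closure, so the metrics agree. The same corollary verifies the hypothesis of Lemma \ref{l:subspace} for $L=\Lmax$, $Y=\OO_q$ and every $\ep>0$; note here that $\Lmax$ vanishes only on the scalars, by Theorem \ref{t:B}.
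\end{proof}

\section{Continuity results}\label{s:cont}

We first show that a single space $F_p$ approximates quantum $SU(2)$ for all parameters near a given point. The identifications of Section \ref{ss:field} are in force.

\begin{prop}\label{p:uniform}
Let $(t_0,q_0)\in(0,1]\times(0,1]$ and $\ep\in(0,1)$. There are a $p\in\nn$ and a neighbourhood $U$ of $(t_0,q_0)$ such that
\[
\dQ\big((C(SU_q(2)),\Lmax);(F_p,L_{t,q})\big)\leq3\ep\qquad\text{for all }(t,q)\in U .
\]
\end{prop}
\begin{proof}
Put $R:=6(t_0/2)^{-1/2}$, choose $M\in\nn$ with $9M^{-1/2}\leq\ep$, and put $n:=3M^3$. Since $F_n$ is finite dimensional, Lemma \ref{l:pointwise} provides a $k\in\nn$ and a unit vector $w\in F_k\subseteq\OO_{q_0}$ such that
\begin{equation}\label{eq:small}
\|\beta_w(y)-y\|_{q}<\frac{\ep}{R+1}\,\|y\|_{q}\qquad\text{for all }y\in F_n\setminus\{0\}
\end{equation}
when $q=q_0$. For other values of $q$, let $\beta_w$ denote the transform on $C(SU_q(2))$ defined by the same vector $w$, rescaled to have $\|w\|_2=1$. Its restriction to $F_n$ has matrix entries which are continuous in $q$. By Lemma \ref{l:norm} and compactness of a Euclidean unit sphere in $F_n$, the inequality \eqref{eq:small} holds for all $q$ in a neighbourhood $I$ of $q_0$. Put $U:=[t_0/2,1]\times I$ and $p:=2k$.

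Let $(t,q)\in U$, and suppose that $\Lmax(x)\leq1$ and $h(x)=0$. Theorem \ref{t:B} gives $\|x\|\leq R$, as well as a $y\in F_n$ with $\|x-y\|\leq\ep$. Then $\|y\|\leq R+1$, and since $\beta_w$ is a contraction,
\[
\|\beta_w(x)-x\|\leq2\|x-y\|+\|\beta_w(y)-y\|\leq3\ep .
\]
As $\beta_w$ is unital, it follows that $\|\beta_w(x)-x\|\leq3\ep\,\Lmax(x)$ for all $x\in\Lip_t(SU_q(2))$. Moreover, $\beta_w$ preserves adjoints, takes values in $F_p$, and is a contraction for $\Lmax$ by Lemma \ref{l:contract}. Lemma \ref{l:subspace} now gives the estimate.
\end{proof}

\begin{theorem}\label{t:cont}
The families $(C(SU_q(2)),\Lmax)$ and $(C(SU_q(2)),L_{t,q})$ are continuous in $(t,q)\in(0,1]\times(0,1]$ for the quantum Gromov-Hausdorff distance.
\end{theorem}
\begin{proof}
By Theorem \ref{t:cqms} it suffices to treat the first family. Given $(t_0,q_0)$ and $\ep\in(0,1)$, choose $p$ and $U$ as in Proposition \ref{p:uniform}. For $v\in(F_p)_{\sa}$, the functions $\|v\|_q$ and $L_{t,q}(v)$ are continuous in $(t,q)$ by \eqref{eq:matrix} and Lemma \ref{l:norm}. The kernel of $L_{t,q}$ on $(F_p)_{\sa}$ is $\rr1$ by Theorem \ref{t:B}. Theorem \ref{t:field}, applied on a compact neighbourhood of $(t_0,q_0)$, shows that $(F_p,L_{t,q})$ is continuous at this point. The triangle inequality then gives
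\[
\limsup_{(t,q)\to(t_0,q_0)}\dQ\big((C(SU_q(2)),\Lmax);(C(SU_{q_0}(2)),L^{\max}_{t_0,q_0})\big)\leq6\ep,
\]
and $\ep$ was arbitrary.
\end{proof}

This completes the proof of Theorem \ref{t:A}.

\begin{remark}
The proof of Proposition \ref{p:uniform} applies unchanged with $F_p$ replaced by any larger unital $*$-invariant subspace of $\OO_q$. The fuzzy spectral bands of \cite{KK25} increase to $\OO_q$, so their convergence \cite[Theorem F]{KK25} follows as well. Theorem \ref{t:cont} also includes the point $(1,1)$, where the space is identified in \cite[Section 4.4]{KK25} as the $3$-sphere with twice its round metric.
\end{remark}

\end{document}
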